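\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\K}{\mathcal{K}}

\title{Simultaneous Interval Graphs by Pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two graphs with a common induced subgraph are simultaneous interval graphs if they have interval
representations that agree on the common vertices. Jampani and Lubiw proved that such pairs can be
recognized in $O(n^2\log n)$ time, where $n$ is the number of vertices in the union. Their proof, and
the later linear time algorithms, coordinate the PQ-trees of the graphs.

We give a short proof of their theorem, with run time $O(n^2)$. A simultaneous representation amounts
to a linear order of the maximal cliques that obeys one simple rule. We show that any
\emph{tournament} obeying the rule can be turned into such an order by quicksort with suitably chosen
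pivots. Recognition thus comes down to a system of equalities and inequalities between Boolean
variables, which is solved by one graph search. The proof applies to any number of graphs that pairwise
share the same induced subgraph.

\medskip
\noindent{\bf Keywords: Simultaneous Representation, Interval Graphs, Graph Sandwich Problem,
Tournaments}
\end{abstract}

\section{Introduction}

Fix a class $\cal C$ of intersection graphs, and consider graphs $G_1$ and $G_2$ whose common vertices
form a set $I$ and induce the same subgraph in both. They are \emph{simultaneous $\cal C$ graphs} if each
vertex can be given a single object so that, for $i=1,2$, the objects given to the vertices of $G_i$ form
a $\cal C$-representation of $G_i$. Here the objects will be intervals of the real line. For example, let
$I=\{a,b,c\}$ and let $G_1$ be the path $a,x,b,y,c$, which forces the interval of $b$ to lie between
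those of $a$ and $c$. If $G_2$ is a star with leaves $a,b,c$, then $G_1$ and $G_2$ are simultaneous
interval graphs. If $G_2$ is the path $b,x',a,y',c$, then they are not.

This notion is due to Jampani and Lubiw~\cite{JL1}, who first treated chordal, comparability and
permutation graphs. It is a case of the \emph{graph sandwich problem}, where one may add any subset of a
given set of optional edges in order to reach the class $\cal C$. For interval graphs the general sandwich
problem is NP-complete~\cite{GKS}. In the simultaneous problem the optional edges are those joining
$G_1-I$ to $G_2-I$. If they form a clique instead, one obtains the recognition problem for \emph{probe
interval graphs}, which can be solved in linear time~\cite{McCN}.

The main theorem of Jampani and Lubiw~\cite{JL2} is that simultaneous interval graphs can be recognized in
$O(n^2\log n)$ time, where $n=|V(G_1)\cup V(G_2)|$. They prove it by transforming two PQ-trees into a
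common one through a long list of reduction templates. Bl\"asius and Rutter~\cite{BR} obtained linear time
from their general theory of simultaneous PQ-orderings. Rutter and Stumpf~\cite{RS}, again with PQ-trees,
obtained linear time for any number of graphs in the \emph{sunflower case}, where every two of the graphs
share the same induced subgraph. Without this assumption the problem is NP-complete when the number of
graphs is part of the input~\cite{BJ}.

In this paper we prove the theorem of~\cite{JL2} with the bound $O(n^2)$, by an argument that also covers
the sunflower case. No trees have to be matched, projected or intersected. The only result we import is the
recognition of a single interval graph, and it is needed only for the run time. The gain is in simplicity:
our algorithm is slower than those of~\cite{BR,RS}, and it uses quadratic space where~\cite{JL2} reports
linear space.

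We start, as in~\cite{BR,RS}, by seeking one linear order on the maximal cliques of all the graphs. We then
drop the requirement that the order be transitive. For the consecutive-ones property of a single matrix,
McConnell~\cite{McC} showed that nothing is lost in this way: the property holds exactly when his
\emph{incompatibility graph} on ordered pairs of columns is bipartite. Ghouila-Houri's
theorem~\cite{GH} on comparability graphs is an older result of the same kind. Our Boolean constraints are
an adaptation of McConnell's. To restore transitivity we use the pivoting step with which McConnell and de
Montgolfier~\cite{MdM} order a tournament so that its modules are consecutive. With several graphs, a pivot
from one graph can destroy the constraints of another. The new ingredient, in Section~\ref{sec:pivot}, is
a way of breaking ties and choosing pivots under which this never happens.

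\section{Reduction to Tournaments}
\label{sec:reduction}

This section restates the problem as one of orienting pairs of maximal cliques.

Let $G_1,\dots,G_k$ be graphs with non-empty vertex sets $V_1,\dots,V_k$, such that $V_i\cap V_j=I$ and
$G_i[I]=G_j[I]$ whenever $i\ne j$. Vertices of $I$ are \emph{shared} and all others are \emph{private}. The
graphs are \emph{simultaneous interval graphs} if each vertex can be given an interval so that, for every
$i$, two vertices of $V_i$ are adjacent in $G_i$ exactly when their intervals meet. The setting
of~\cite{JL2} is $k=2$.

Let $\K_i$ be the set of maximal cliques of $G_i$, and let $\K$ be the disjoint union of
$\K_1,\dots,\K_k$. From now on a \emph{clique} is a member of $\K$, so each clique belongs to exactly one
of the graphs. We write $\K(v)$ for the set of cliques containing the vertex $v$. A \emph{non-edge} is a
pair $uv$ of distinct vertices that lie in the same $V_i$ and are not adjacent in $G_i$. Since the graphs
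agree on $I$, two vertices of $V_i$ form a non-edge if and only if $\K(u)$ and $\K(v)$ are disjoint.

A \emph{tournament} on $\K$ has exactly one of the arcs $X\to Y$ and $Y\to X$ for every two distinct
cliques $X,Y$. For sets of cliques, ${\cal A}\to{\cal B}$ means that $X\to Y$ for all $X\in\cal A$ and
$Y\in\cal B$; we omit the braces around a single clique. A \emph{triangle} is a directed cycle of length
three. A tournament without triangles is \emph{transitive}, and is the same thing as a linear order. We
call a tournament \emph{consistent} if
\[
\K(u)\to\K(v)\quad\text{or}\quad\K(v)\to\K(u)\qquad\text{for every non-edge } uv.
\]
The first lemma is the usual passage between intervals and clique orders~\cite{FG,BR,RS}.

\begin{lemma}
\label{lem:order}
$G_1,\dots,G_k$ are simultaneous interval graphs if and only if $\K$ has a transitive consistent
tournament.
\end{lemma}

\begin{proof}
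Given the intervals, choose for each clique a point common to the intervals of its vertices; one exists
because these intervals meet pairwise. Order the cliques by their points, breaking ties arbitrarily. For a
non-edge $uv$, the points of $\K(u)$ and of $\K(v)$ lie in two disjoint intervals, so the order is
consistent.

Conversely, number the cliques $1,2,\dots$ along a consistent linear order. Give $v$ the interval
$[a,b+\frac12]$, where $a$ and $b$ are the first and last numbers in $\K(v)$. Adjacent vertices lie in a
common clique, so their intervals meet. The two vertices of a non-edge get disjoint intervals by
consistency.
\end{proof}

Consistency can also be checked one clique at a time.

\begin{lemma}
\label{lem:local}
A tournament is consistent if and only if
\begin{equation}
Z\to\K(v)\quad\text{or}\quad\K(v)\to Z\qquad
\text{for all $i$, all $Z\in\K_i$ and all $v\in V_i-Z$.}
\tag{$*$}\label{eq:local}
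\end{equation}
\end{lemma}

\begin{proof}
Let $Z\in\K_i$ and $v\in V_i-Z$. As $Z$ is maximal, some $u\in Z$ forms a non-edge with $v$. Since
$Z\in\K(u)$, consistency implies \eqref{eq:local}.

Now assume \eqref{eq:local} and let $uv$ be a non-edge of $G_i$, named so that $u$ is private or both
vertices are shared. Then every $Z\in\K(u)$ belongs to a graph that has $v$ as a vertex, so $Z\to\K(v)$ or
$\K(v)\to Z$. Fix $Y\in\K(v)\cap\K_i$. By \eqref{eq:local} for $Y$ and $u$, all arcs between $Y$ and
$\K(u)$ have the same direction. Hence the same alternative holds for every $Z\in\K(u)$.
\end{proof}

\section{Traces and Pivoting}
\label{sec:pivot}

We now show that the word ``transitive'' can be deleted from Lemma~\ref{lem:order}.

To \emph{pivot} at a clique $P$, let ${\cal L}=\{X: X\to P\}$ and ${\cal R}=\{Z: P\to Z\}$, and reverse all
arcs from $\cal R$ to $\cal L$. Thus an arc is reversed exactly when it forms a triangle with $P$.
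Afterwards ${\cal L}\to P\to{\cal R}$ and ${\cal L}\to{\cal R}$, so every triangle lies inside $\cal L$ or
inside $\cal R$, where nothing has changed. In other words, \emph{pivoting at $P$ destroys all triangles
through $P$ and creates no new triangle.}

To preserve consistency we need two precautions. Both concern the \emph{trace} of a clique $X$, by which we
mean the set $X\cap I$. Call a tournament \emph{tidy} if, in every triangle whose three cliques have the
same trace, the three cliques belong to the same graph. Pivoting preserves tidiness, since it creates no
triangle.

\begin{lemma}
\label{lem:tidy}
Take a consistent tournament. Whenever $X\in\K_i$ and $Y\in\K_j$ have the same trace and $i<j$, direct the
arc between them from $X$ to $Y$. The resulting tournament is consistent and tidy.
\end{lemma}

\begin{proof}
Along a triangle of cliques with equal traces the index of the graph now never decreases, so it is
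constant. This gives tidiness.

For consistency it suffices to show that no such pair has $X\in\K(u)$ and $Y\in\K(v)$ for a non-edge $uv$.
Suppose it does. At least one of $X,Y$, say $X$, does not belong to a graph $G_l$ in which $uv$ is a
non-edge. Then $u$ is a vertex of two graphs, so it lies in the trace of $X$ and hence in $Y$. But no clique
contains both $u$ and $v$.
\end{proof}

The second precaution is to pivot at large traces first. The next lemma is the heart of the proof.

\begin{lemma}
\label{lem:pivot}
In a consistent tidy tournament, let $P$ be a clique such that $|X\cap I|\le|P\cap I|$ for every clique $X$
that lies in a triangle with $P$. Then the tournament obtained by pivoting at $P$ is consistent.
\end{lemma}

\begin{proof}
All arrows refer to the tournament before the pivot. Let $uv$ be a non-edge with $\K(u)\to\K(v)$, and
suppose that the pivot reverses an arc from $Z\in\K(u)$ to $X\in\K(v)$. Then
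\[
X\to P\to Z\to X .
\]
We claim that $\K(v)\to P$. The hypotheses are unaffected by reversing the whole tournament, so the same
claim with $u$ and $v$ exchanged gives $P\to\K(u)$. It follows that the pivot reverses \emph{all} arcs
between $\K(u)$ and $\K(v)$, which proves the lemma.

Since $P\to Z$ and $Z\to\K(v)$, we have $v\notin P$. If $v$ is a vertex of the graph to which $P$ belongs,
then the claim follows from \eqref{eq:local} and $X\to P$.

Otherwise $X$ and $P$ belong to different graphs, so by tidiness the traces of $X,P,Z$ are not all equal.
By \eqref{eq:local}, a shared vertex that lies in two cliques of a triangle also lies in the third. Hence
$X$ and $Z$ contain the same vertices of $P\cap I$. They cannot contain all of $P\cap I$, because their
traces are no larger than that of $P$ and the three traces would then be equal. So there is a vertex
$w\in P\cap I$ with $w\notin Z$.

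From \eqref{eq:local} and $P\to Z$ we get $\K(w)\to Z$. As $Z\to\K(v)$, the sets $\K(w)$ and $\K(v)$ are
disjoint. Since $w$ is a vertex of every graph, $vw$ is a non-edge. The arc $X\to P$ goes from $\K(v)$ to
$\K(w)$, so $\K(v)\to\K(w)$ by consistency. In particular $\K(v)\to P$.
\end{proof}

\begin{cor}
\label{cor:main}
$G_1,\dots,G_k$ are simultaneous interval graphs if and only if $\K$ has a consistent tournament.
\end{cor}

\begin{proof}
Necessity is part of Lemma~\ref{lem:order}. For sufficiency, make the tournament tidy by
Lemma~\ref{lem:tidy}, and then pivot once at every clique, in order of non-increasing trace size. When the
turn of $P$ comes, no earlier clique lies in a triangle, so Lemma~\ref{lem:pivot} applies. Thus the
tournament stays consistent and tidy throughout. At the end it has no triangle, and Lemma~\ref{lem:order}
gives the intervals.
\end{proof}

\section{Algorithm}

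By Corollary~\ref{cor:main} and Lemma~\ref{lem:local}, it remains to decide whether some tournament
satisfies \eqref{eq:local}. Let $N=|V_1|+\dots+|V_k|$. We use the following classical
facts~\cite{FG,BL}. An interval graph has at most as many maximal cliques as vertices. In time linear in
the size of a graph, one can test whether it is an interval graph and, if so, list its maximal cliques so
that those containing any given vertex are consecutive.

\medskip
\noindent{\bf Step 1: List the cliques.}
If some $G_i$ is not an interval graph, answer no. Otherwise list each $\K_i$ as above. Then $|\K|\le N$,
and for $v\in V_i$ the set $\K(v)\cap\K_i$ occupies a range of the $i$th list.

Join by a \emph{link} every two cliques that are next to each other in one of the lists. Also, for each
$w\in I$ and each $i<k$, link one clique of $\K(w)\cap\K_i$ to one clique of $\K(w)\cap\K_{i+1}$. There are
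at most $2N$ links, and every set $\K(v)$ is connected by the links that have both ends in it.

\medskip
\noindent{\bf Step 2: Find a consistent tournament.}
For each ordered pair of distinct cliques take a Boolean variable $t(X,Y)$, standing for $X\to Y$. Impose
the constraints
\begin{align}
t(X,Y)&\ne t(Y,X) &&\text{for all distinct cliques $X,Y$;}\label{eq:anti}\\
t(Z,X)&= t(Z,Y) &&\text{for each link $XY$, each $j$, and each $Z\in\K_j$}\notag\\
&&&\text{with $X\cap Y\cap V_j\not\subseteq Z$.}\label{eq:link}
\end{align}
The solutions of \eqref{eq:anti} are the tournaments. The constraints \eqref{eq:link} say that, for
$Z\in\K_j$ and $v\in V_j-Z$, the value $t(Z,\cdot)$ is the same at both ends of every link inside $\K(v)$.
Since these links connect $\K(v)$, this is exactly \eqref{eq:local}.

To solve the system, view the constraints as the edges of a graph on the variables. In each component, set
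one variable arbitrarily and propagate its value by a graph search. Both kinds of constraint survive
complementing a whole component, so a conflict occurs only if there is no solution. Answer no if a conflict
occurs, and yes otherwise.

\medskip
\noindent{\bf Step 3: Construct the intervals.}
This step is needed only if a representation is wanted. Make the tournament tidy as in
Lemma~\ref{lem:tidy}, pivot as in Corollary~\ref{cor:main}, and read off the intervals as in
Lemma~\ref{lem:order}.

\medskip
\noindent{\bf Run time of the Algorithm.}
Step 1 takes $O(N^2)$ time. Within this bound we also store the ranges and the incidence matrix of cliques
and vertices.

In Step 2, fix a link $XY$ and an index $j$. The cliques of $\K_j$ that contain $X\cap Y\cap V_j$ form the
intersection of the ranges of the vertices in this set (the whole list, if the set is empty). One scan of
$V_j$ finds this intersection, and the cliques $Z$ required in \eqref{eq:link} are those outside it. So a
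link costs $O(|V_j|)$ time for each $j$, and $O(N)$ time in all. The system is therefore built in $O(N^2)$
time, and the search is linear in its size.

In Step 3, a radix sort of the incidence vectors groups equal traces in $O(N^2)$ time, after which
Lemma~\ref{lem:tidy} takes constant time per pair. The pivots are carried out as in quicksort. We keep an
ordered partition of $\K$ into blocks, initially one block. Arcs between different blocks point forward, and
arcs inside a block are those of the tidy tournament we started from. Every triangle lies inside a block, so
pivoting at $P$ just replaces the block $\cal B$ of $P$ by the three blocks
${\cal B}\cap{\cal L},\ \{P\},\ {\cal B}\cap{\cal R}$. This takes $O(N)$ time per pivot. At the end the
non-empty blocks are single cliques in the required order, and the intervals are read from the incidence
matrix in $O(N^2)$ time.

Since $N\le 2n$ when $k=2$, we have proved the following.

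\begin{theorem}
In $O(N^2)$ time one can decide whether $G_1,\dots,G_k$ are simultaneous interval graphs and, if they are,
construct a simultaneous representation. In particular, for two graphs with $n$ vertices in their union the
run time is $O(n^2)$.
\end{theorem}

For $k=2$, the intersection graph of all the intervals is an interval graph that differs from
$G_1\cup G_2$ only by edges between $V_1-I$ and $V_2-I$. Conversely, a representation of any such graph is a
simultaneous representation of $G_1$ and $G_2$. So the interval sandwich problem whose optional edges form
a complete bipartite graph is also solved in $O(n^2)$ time.

\section{Open Problem}

The system in Step 2 has a variable for every ordered pair of cliques, so writing it down already takes
quadratic time and space. Can it be solved implicitly, for instance by partition refinement, so as to reach
the linear time bounds of~\cite{BR,RS} with a proof as short as the one above?

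\begin{thebibliography}{99}

\bibitem{BR}
T.~Bl\"asius and I.~Rutter.
Simultaneous PQ-ordering with applications to constrained embedding problems.
\emph{ACM Transactions on Algorithms}, 12(2), Article 16, 2016. arXiv:1112.0245.

\bibitem{BJ}
J.~Bok and N.~Jedli\v{c}kov\'a.
A note on simultaneous representation problem for interval and circular-arc graphs.
arXiv:1811.04062, 2018.

\bibitem{BL}
K.~S. Booth and G.~S. Lueker.
Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms.
\emph{Journal of Computer and System Sciences}, 13(3):335--379, 1976.

\bibitem{FG}
D.~R. Fulkerson and O.~A. Gross.
Incidence matrices and interval graphs.
\emph{Pacific Journal of Mathematics}, 15(3):835--855, 1965.

\bibitem{GH}
A.~Ghouila-Houri.
Caract\'erisation des graphes non orient\'es dont on peut orienter les ar\^etes de mani\`ere \`a obtenir le
graphe d'une relation d'ordre.
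\emph{C. R. Acad. Sci. Paris}, 254:1370--1371, 1962.

\bibitem{GKS}
M.~C. Golumbic, H.~Kaplan and R.~Shamir.
Graph sandwich problems.
\emph{Journal of Algorithms}, 19(3):449--473, 1995.

\bibitem{JL1}
K.~R. Jampani and A.~Lubiw.
The simultaneous representation problem for chordal, comparability and permutation graphs.
\emph{Journal of Graph Algorithms and Applications}, 16(2):283--315, 2012.

\bibitem{JL2}
K.~R. Jampani and A.~Lubiw.
Simultaneous interval graphs.
In \emph{Proc. ISAAC}, 2010. arXiv:1009.3502.

\bibitem{McC}
R.~M. McConnell.
A certifying algorithm for the consecutive-ones property.
In \emph{Proc. SODA}, pages 768--777, 2004.

\bibitem{MdM}
R.~M. McConnell and F.~de Montgolfier.
Linear-time modular decomposition of directed graphs.
\emph{Discrete Applied Mathematics}, 145(2):198--209, 2005.

\bibitem{McCN}
R.~M. McConnell and Y.~Nussbaum.
Linear-time recognition of probe interval graphs.
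arXiv:1307.5547, 2013.

\bibitem{RS}
I.~Rutter and P.~Stumpf.
Simultaneous representation of interval graphs in the sunflower case.
In \emph{Proc. ESA}, LIPIcs 274, pages 90:1--90:15, 2023.

\end{thebibliography}

\end{document}
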